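# The dissipative boundary conditions for quasilinear hyperbolic systems are necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional quasilinear hyperbolic system with boundary matrix $K$ is known to be exponentially stable in $W^{2,p}$ when the diagonally scaled norm $\rho_p(K)$ is less than 1. We prove the converse for every $K$, every $p\in[1,\infty]$ and all distinct positive speeds: if $\rho_p(K)\ge1$, some smooth system with the same linearization is not exponentially stable. In particular, the Hale–Silkowski condition, which characterizes robust linear stability, does not imply nonlinear stability in $H^2$. We give an explicit counterexample with rational coefficients and linear boundary conditions. The proof combines small, high-frequency wave packets with a way of realizing arbitrary permutations by $C^\infty$-small changes of delay.

## 1. Introduction

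Consider
$$u_t+F(u)u_x=0\quad(0<x<1),\qquad u(t,0)=G(u(t,1)),\tag{1}$$
where $u\in\mathbb R^n$, the maps $F,G$ are smooth near $0$, and $G(0)=0$. Assume that $F(0)=\Lambda=\operatorname{diag}(1/\tau_1,\dots,1/\tau_n)$ with distinct $\tau_i>0$, and put $K=G'(0)$. Define
$$\rho_p(K)=\inf_D\|DKD^{-1}\|_{\ell^p\to\ell^p},\qquad \rho_0(K)=\max_Z\ \text{spectral radius of }ZK,$$
where $D$ ranges over positive diagonal matrices and $Z$ over diagonal unitary matrices.

Throughout, $\mathcal X$ is either $W^{2,p}(0,1)$ with $1\le p\le\infty$, in which case we set $k=2$, or $C^1[0,1]$, in which case we set $k=1$ and $p=\infty$. System (1) is *exponentially stable in $\mathcal X$* if there are $C,\nu>0$ such that all small compatible data have global solutions with $\|u(t)\|_{\mathcal X}\le Ce^{-\nu t}\|u(0)\|_{\mathcal X}$.

### Known results

* The linearized system is exponentially stable for all constant speeds near the given ones if and only if $\rho_0(K)<1$. For rationally independent $\tau_i$, this is also equivalent to its exponential stability at the given speeds (Silkowski; see [4]).
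* If $\rho_\infty(K)<1$, then (1) is exponentially stable in $C^1$ (Greenberg–Li, Qin, Zhao, Li; see [5, 6]).
* If $\rho_2(K)<1$, then (1) is exponentially stable in $H^2$ (Coron, Bastin and d'Andréa-Novel [2]). That paper also shows that $\rho_0\le\rho_2$, with equality for $n\le5$ but not in general for $n\ge6$.
* If $\rho_p(K)<1$, then (1) is exponentially stable in $W^{2,p}$, for each $p\in[1,\infty]$ (Coron and Nguyen [3]).
* For each $\varepsilon>0$ and $m\ge1$, there are particular systems with $\rho_0(K)=\rho_2(K)<1$ and $\rho_\infty(K)<1+\varepsilon$ that are not exponentially stable in $C^m$ [3].

Recent work [7] gives related sufficient conditions for entropy solutions.

These results leave two questions. Does $\rho_0(K)<1$ imply stability in $H^2$, as it does for $n\le5$? More generally, is there any linearization for which the condition $\rho_p(K)<1$ can be weakened? To my knowledge both have remained open. The answer to both is no.

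### New results

Write $\tau_-=\min\tau_i$, $\tau_+=\max\tau_i$ and $K_\gamma=K\operatorname{diag}(e^{-\gamma\tau_j})$. For $h\ge0$,
$$e^{-h\tau_+}\rho_p(K_\gamma)\le\rho_p(K_{\gamma+h})\le e^{-h\tau_-}\rho_p(K_\gamma).$$
So if $\rho_p(K)>0$, there is a unique real $\gamma=\gamma_p$ with $\rho_p(K_\gamma)=1$. It has the sign of $\log\rho_p(K)$.

**Theorem 1.** *Let $\rho_p(K)\ge1$. There are $q_i\in C^\infty(\mathbb R)$ and $H\in C^\infty(\mathbb R;\mathbb R^n)$, vanishing to infinite order at $0$, such that the system*
$$\partial_tu_i+\frac{\partial_xu_i}{\tau_i+q_i(u_i)}=0,\qquad u(t,0)=Ku(t,1)+H(u_1(t,1))\tag{2}$$
*has the following property. For all large integers $N$, it has a smooth solution $u^N$ on $[0,T_N]\times[0,1]$, with $N-\tau_+<T_N\le N$ and*
$$\|u^N(0)\|_{\mathcal X}\le C/N,\qquad \|u^N(T_N)\|_{\mathcal X}\ge cN^{-n-1}e^{\gamma N}.\tag{3}$$
*Here $c,C>0$ do not depend on $N$.*

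Classical solutions are unique and $\gamma\ge0$, so (3) rules out exponential stability. If $\rho_p(K)>1$, arbitrarily small data reach arbitrarily large norms. Combining this with the sufficiency results above gives a complete criterion.

**Corollary.** *Fix $\Lambda$ and $K$. All systems (1) with this linearization are exponentially stable in $\mathcal X$ if and only if $\rho_p(K)<1$.*

The instability also occurs with analytic coefficients and linear boundary conditions.

**Theorem 2.** *Let $\rho_p(K)\ge1$, $\tau_i=i$ and $\sigma_i=i/(2n+1)$. The strictly hyperbolic system of $3n$ equations*
$$\partial_tu_i+\frac{1+w_i}{\tau_i+\sigma_iw_i}\,\partial_xu_i=0,\qquad \partial_tw_i+\frac{\partial_xw_i}{\sigma_i}=0,\qquad \partial_t\tilde w_i+\frac{\partial_x\tilde w_i}{1-\sigma_i}=0,$$
$$u(t,0)=Ku(t,1),\qquad w(t,0)=\tfrac13\tilde w(t,1),\qquad \tilde w(t,0)=w(t,1)$$
*has smooth solutions satisfying (3). For a suitable $6\times6$ matrix $K$, its full boundary matrix has $\rho_0<1$, and yet $0$ is not even Lyapunov stable in $H^2$.*

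### Method

Peet [1] takes the highest derivative of the solution as the *fundamental state*. This state is free of boundary constraints, and all lower derivatives are recovered from it by integral operators.

Our construction for the nonlinear problem can be described in similar terms. The coefficients of (1) see only the integrated state. A perturbation of the fundamental state can therefore have a fixed $L^p$ norm and still be invisible to them. Such a perturbation obeys a linear delay equation whose delays are set by a background solution. The passage to state-dependent delays follows [3].

It remains to show that smooth, arbitrarily small variations of the delays achieve the growth rate $\gamma$. Section 2 achieves it with arbitrary permutations, in the spirit of the exactness of diagonal scaling for time-varying uncertainty [8, 9]. Section 3 is the main new step. It realizes these permutations by maps close to the identity, an order-preserving matching reminiscent of Feldman's $\bar f$-metric [10]. Sections 4–6 construct the solutions. Section 7 shows that Peet's operator inequality is an exact test for the $H^2$ property in the Corollary.

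## 2. Growth on a finite set

We give $\mathbb R^n$, and functions from a finite set to $\mathbb R^n$, the $\ell^p$ norm.

**Lemma 1.** *Let $p<\infty$ and $\rho_p(M)=1$. There are nonzero $x^1,\dots,x^m\in\mathbb R^n$, with $m\geq 1$, such that $\sum_r|(Mx^r)_i|^p=\sum_r|x^r_i|^p$ for every $i$.*

*Proof.* It suffices to show that $0$ lies in the convex hull of the compact set
$$\{(|(Mx)_i|^p-|x_i|^p)_i:\ \|x\|=1\},$$
since convex weights can be absorbed into the vectors.

Suppose not. Separation gives $d\in\mathbb R^n$ such that $Q(x)=\sum d_i|x_i|^p$ satisfies $Q(Mx)<Q(x)$ for $x\ne0$. By compactness, the same holds for $\theta M$ with some $\theta\in(0,1)$.

The spectral radius of $M$ is at most $\rho_p(M)=1$. Hence $Q((\theta M)^jx)$ decreases to $0$, and so $Q(x)>0$ for $x\neq0$. Thus all $d_i$ are positive. Then $D=\operatorname{diag}(d_i^{1/p})$ gives $\|DMD^{-1}\|<1$, a contradiction. ∎

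**Lemma 2.** *Let $p<\infty$, $\rho_p(M)=1$ and $\varepsilon>0$. There are a finite set $A$ with $\#A\ge2$, a nonzero $x:A\to\mathbb R^n$ with $\|Mx\|=\|x\|$, and permutations $\pi_1,\dots,\pi_n$ of $A$ such that*
$$\sum_i\sum_{\alpha\in A}|(Mx(\alpha))_i-x_i(\pi_i\alpha)|^p\le\varepsilon^p\|x\|^p.$$

*Proof.* With the vectors of Lemma 1, take
$$A=\{\pm\}\times\{1,\dots,m\}\times\{1,\dots,L\},\qquad x(\pm,r,l)=\pm l^{-1/p}x^r.$$
Then $\|Mx\|=\|x\|\to\infty$ as $L\to\infty$. It suffices to bound the left side independently of $L$.

Let $\xi\in\mathbb R^m$ and $\mu=\sum|\xi_r|^p$. List the numbers $|\xi_r|l^{-1/p}$ in decreasing order as $b_1,\dots,b_{mL}$. The number of them that are at least $s>0$ is $\sum_r\min(L,\lfloor|\xi_r|^p/s^p\rfloor)$. This lies between $\min(L,\mu s^{-p}-m)$ and $\mu s^{-p}$. Therefore
$$b_j\le(\mu/j)^{1/p}\ \text{ for all }j,\qquad b_j\ge(\mu/(j+m))^{1/p}\ \text{ for }j\le L.$$
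It follows that $(b_j)$ is within $\ell^p$ distance $2m\mu^{1/p}$ of the sequence $(\mu/j)^{1/p}\mathbf 1_{j\le L}$. Indeed, the terms with $j\le L$ contribute at most $m\mu^{1/p}$ in $\ell^1$, by telescoping. The others contribute at most $(m\mu)^{1/p}$ in $\ell^p$.

Apply this to $\xi_r=(Mx^r)_i$ and to $\xi_r=x_i^r$, which have the same $\mu$. Let $\pi_i$ match the two lists in decreasing order, using the factor $\{\pm\}$ to match signs. The error in coordinate $i$ has norm at most $4m\mu^{1/p}$. ∎

Let $\Gamma=\{\sum m_j\tau_j:m_j\in\mathbb Z_{\ge0}\}$ and $\Gamma_N=\Gamma\cap[0,N]$. Then $\#\Gamma_N\le(1+N/\tau_-)^n$. Let $E_j$ be the projection onto the $j$-th coordinate axis. For a word $\mathbf j=(j_1,\dots,j_r)$, possibly empty, put
$$|\mathbf j|=\tau_{j_1}+\dots+\tau_{j_r},\qquad K_{\mathbf j}=KE_{j_r}\cdots KE_{j_1},\qquad \pi_{\mathbf j}=\pi_{j_r}\cdots\pi_{j_1}.$$
For $f:A\to\mathbb R^n$ and $t\in\Gamma$, define
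$$R(t)f=\sum_{|\mathbf j|=t}K_{\mathbf j}\,f\circ\pi_{\mathbf j}^{-1}.$$

**Lemma 3.** *Let $1\le p\le\infty$ and $\rho_p(K)>0$. There is $c_0>0$ such that, for every $N\ge1$, one can choose $A$, permutations $\pi_j$ and a time $T\in\Gamma\cap(N-\tau_+,N]$ with $\|R(T)\|\ge c_0N^{-n}e^{\gamma N}$.*

*Proof.* First let $p<\infty$. Apply Lemma 2 to $M=K_\gamma$. Set
$$S_jf=e^{-\gamma\tau_j}KE_jf\circ\pi_j^{-1},\qquad S=\sum_jS_j.$$
For $f=K_\gamma x$, the lemma gives $\|f-Sf\|\le\varepsilon\|K_\gamma\|\|f\|$.

Put $\Sigma=\sum_{t\in\Gamma_N}e^{-\gamma t}R(t)$. Splitting off the first letter of each nonempty word gives
$$I=\Sigma(I-S)+B,\qquad B=\sum_j\ \sum_{t\in\Gamma\cap(N-\tau_j,N]}e^{-\gamma t}R(t)S_j.$$
For fixed $N$, the norm of $\Sigma$ is bounded independently of $A$ and the $\pi_j$. Taking $\varepsilon$ small therefore forces $\|B\|\ge\frac12$. Let $\|K\|_1$ denote the largest absolute column sum. Then some $T\in\Gamma\cap(N-\tau_+,N]$ satisfies
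$$\|R(T)\|\ge\frac{e^{\gamma N-2|\gamma|\tau_+}}{2n\|K\|_1\,\#\Gamma_N}.\tag{4}$$

Now let $p=\infty$. Since $n^{-1/r}\rho_\infty\le\rho_r\le n^{1/r}\rho_\infty$, we have $\gamma_r\to\gamma_\infty$ as $r\to\infty$. Schur's test gives
$$\|R(T)\|_r\le\|R(T)\|_1^{1/r}\|R(T)\|_\infty^{1-1/r},$$
and $\|R(T)\|_1$ is bounded in terms of $N,K,\tau$ only. For each $N$, apply (4) with a sufficiently large exponent $r$. This gives (4) for $p=\infty$, with $4$ in place of the $2$ in the denominator. ∎

## 3. Realizing permutations by small shifts

**Lemma 4.** *Let $\pi_1,\dots,\pi_n$ be permutations of a finite set $A$ with $\#A\ge2$. Let $b>0$, $0<\eta<1$ and $m,L\ge1$. There exist*

* *finite sets $Y'\subset Y\subset(0,b)$ with $\#Y'\ge(1-\eta)\#Y>0$,*
* *a colouring $\operatorname{col}:Y\to A$ that uses all colours equally often,*
* *functions $\delta_i\in C_c^\infty(0,b)$ with $\|\delta_i\|_{C^m}\le\eta$,*

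*with the following property. For all $s\in Y'$, all $i$ and all odd $l\in[1,L]$, the function $\delta_i$ is constant near $s$, and*
$$s+l\delta_i(s)\in Y,\qquad \operatorname{col}(s+l\delta_i(s))=\pi_i\operatorname{col}(s).$$

*Proof.* **Step 1: encode the permutations by flipping digits.** Given transpositions $\kappa_1,\dots,\kappa_d$ of $A$ and $\theta\in\{0,1\}^d$, put
$$\Pi_r(\theta)=\kappa_1^{\theta_1}\cdots\kappa_r^{\theta_r}.$$
For a permutation $\pi$, define bits $\omega_r$ and permutations $\psi_r$ recursively, starting from $\psi_0=\pi$. Let $\omega_r=1$ if the two points exchanged by $\kappa_r$ lie in the same cycle of $\psi_{r-1}$, and let $\omega_r=0$ otherwise. Put
$$\psi_r=\kappa_r^{\theta_r}\,(\kappa_r^{\omega_r}\psi_{r-1})\,\kappa_r^{\theta_r}.$$
The bit $\omega_r$ depends on $\theta$ **only through $\theta_1,\dots,\theta_{r-1}$**. By induction, with addition modulo 2,
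$$\psi_r=\Pi_r(\theta+\omega)^{-1}\,\pi\,\Pi_r(\theta).$$

Multiplying by a transposition of two points in one cycle splits that cycle. So $\psi_r$ has exactly $\omega_r$ more cycles than $\psi_{r-1}$.

Now fix $\theta$ and choose the $\kappa_r$ independently and uniformly. As long as $\psi_{r-1}\ne\mathrm{id}$, the conditional probability that $\omega_r=1$ is at least $\binom{\#A}{2}^{-1}$. Fewer than $\#A$ such events lead to the identity, which then persists. Hence the probability that $\psi_d\ne\mathrm{id}$ tends to $0$ as $d\to\infty$, uniformly in $\theta$ and $\pi$.

Write $\omega^i(\theta)$ for the bits belonging to $\pi_i$. Averaging over $\theta$, we can fix $d$ and the $\kappa_r$ so that, for a proportion at least $1-\eta/2$ of all $\theta$,
$$\Pi_d(\theta+\omega^i(\theta))=\pi_i\,\Pi_d(\theta)\qquad(1\le i\le n).\tag{5}$$

**Step 2: put the digits on separated scales.** Let $\nu=\eta/(6d)$. Choose a smooth 1-periodic function $\chi$ that vanishes near the integers and equals 1 on $[\nu,1-\nu]$. Put $\varepsilon_0=b$. Choose $\varepsilon_1,\dots,\varepsilon_d$ successively so that each ratio $\varepsilon_{r-1}/\varepsilon_r$ is an even integer at least $2L/\nu$, and
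$$\varepsilon_r\|\chi(\cdot/\varepsilon_{r-1})\|_{C^m}\le\eta/d.$$
For $s\in(0,b)$, define
$$\theta_r(s)=\lfloor s/\varepsilon_r\rfloor\bmod2,\qquad \delta_i(s)=\sum_{r=1}^d\varepsilon_r\,\omega^i_r(\theta(s))\,\chi(s/\varepsilon_{r-1}).$$
The factor $\omega_r^i(\theta(s))$ is constant on each cell of the grid $\varepsilon_{r-1}\mathbb Z$, and the cutoff vanishes near that grid. So $\delta_i\in C_c^\infty(0,b)$ and $\|\delta_i\|_{C^m}\le\eta$.

Identify $A$ with $\{1,\dots,\#A\}$. Let $Y$ consist of the points
$$s=\varepsilon_d\Big(j+\frac{\alpha-1/2}{\#A}\Big),\qquad j=0,\dots,b/\varepsilon_d-1,\quad\alpha\in A.$$
Give such a point the colour $\Pi_d(\theta(s))\alpha$. Each cell of length $\varepsilon_d$ contains each colour exactly once. Also, $\theta(s)$ is uniformly distributed on $\{0,1\}^d$ as $s$ ranges over $Y$.

Let $Y'$ consist of those $s\in Y$ for which $\theta(s)$ satisfies (5) and the fractional part of $s/\varepsilon_r$ lies in $(\nu,1-\nu)$ for all $0\le r<d$. Each of these last $d$ conditions excludes a proportion at most $2\nu+2\varepsilon_d/\varepsilon_r\le3\nu$. Hence $\#Y'\ge(1-\eta)\#Y$.

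Near a point $s\in Y'$, the function $\delta_i$ is the constant $\sum_r\varepsilon_r\omega_r^i$. Consider the effect on digit $r$ of adding $l\delta_i(s)$.

* Terms of index less than $r$ are multiples of $2\varepsilon_r$, and have no effect.
* The term of index $r$ adds $\omega_r^i$ modulo 2, because $l$ is odd.
* Terms of larger index, if any, sum to at most $2L\varepsilon_{r+1}\le\nu\varepsilon_r$. They do not cause a crossing of the grid $\varepsilon_r\mathbb Z$.

The last estimate with $r=0$ shows that the new point remains in $(0,b)$. The shift is a multiple of $\varepsilon_d$, so the new point lies in $Y$ and has the same $\alpha$. Its digits are $\theta+\omega^i$, and (5) gives its colour. ∎

For each $N$, fix the objects given by Lemma 3, and write $T=T_N$.

**Proposition 5.** *There is $\eta_N^*>0$ with the following property. Let $b,\eta>0$ and $m\ge1$. For each $t\in\Gamma_N$, let $l_t$ be an odd positive integer and let $K^t$ be a matrix with $\|K^t-K\|\le\eta_N^*$.*

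*Then there are $\delta_j\in C_c^\infty(0,b)$ with $\|\delta_j\|_{C^m}\le\eta$ such that the maps $\Phi_{t,j}=\mathrm{id}+l_t\delta_j$ are diffeomorphisms of $[0,b]$. There are also finitely supported functions $h_t:(0,b)\to\mathbb R^n$, for $t\in\Gamma_N$, such that:*

(a) *for $t>0$,* $\displaystyle h_t=\sum_{j:\,t-\tau_j\in\Gamma}K^tE_j\,h_{t-\tau_j}\circ\Phi_{t-\tau_j,j}^{-1}$;

(b) *every $\delta_j$ is constant near each point of the support of each $h_t$;*

(c) $\|h_0\|_{\ell^p}=1$ *and* $\|h_T\|_{\ell^p}\ge\frac14c_0N^{-n}e^{\gamma N}$.

*Proof.* For a word $\mathbf j$ with partial durations $0=t_0<t_1<\dots<t_r\le N$, put
$$\tilde K_{\mathbf j}=K^{t_r}E_{j_r}\cdots K^{t_1}E_{j_1},\qquad \Phi_{\mathbf j}=\Phi_{t_{r-1},j_r}\circ\dots\circ\Phi_{t_0,j_1}.$$
Let $W$ be the number of words of duration at most $N$, including the empty word. Define $\tilde R$ like $R$, with $\tilde K_{\mathbf j}$ in place of $K_{\mathbf j}$. Choose $\eta_N^*$ so small that $\|\tilde R(T)\|\ge\frac12\|R(T)\|$. Let $f\ne0$ attain the norm of $\tilde R(T)$.

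Apply Lemma 4 with $L=\max l_t$, after decreasing $\eta$ so that $L\eta<1$ and $W^2\eta\le1/(2\#A)$. Put
$$Y_0=\{s\in Y:\Phi_{\mathbf j}(s)\in Y'\text{ whenever }|\mathbf j|\le N\},\qquad Y_1=\bigcap_{|\mathbf j|\le N}\Phi_{\mathbf j}(Y_0).$$
If $s\in Y\setminus Y_0$, a shortest word violating the condition sends $s$ into $Y\setminus Y'$. The maps $\Phi_{\mathbf j}$ are injective, so
$$\#(Y\setminus Y_0)\le W\eta\,\#Y,\qquad \#(Y\setminus Y_1)\le W^2\eta\,\#Y.$$
Thus $Y_1$ contains at least half of the points of each colour.

Let $h_0=f\circ\operatorname{col}$ on $Y_0$ and $h_0=0$ elsewhere. Let $h_t=\sum_{|\mathbf j|=t}\tilde K_{\mathbf j}h_0\circ\Phi_{\mathbf j}^{-1}$. Then (a) holds. All supports lie in $Y'$, so (b) holds.

On $Y_1$, Lemma 4 gives $h_T=(\tilde R(T)f)\circ\operatorname{col}$. All colours are equally frequent in $Y$, so
$$\|h_T\|\ge2^{-1/p}\|\tilde R(T)\|\,\|h_0\|.$$
Finally, $h_0\ne0$ because $Y_1\subset Y_0$. Normalizing gives (c). ∎

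## 4. Wave packets in the fundamental state

Keep the objects of Proposition 5. Assume that $b$ is smaller than $1$, than $\tau_-/2$, and than the smallest gap in $\Gamma_{N+\tau_+}$. We call such a $b$ *admissible*.

Suppose we are given smooth functions $\Psi_i(\xi,x)$, for $\xi\le N+1$ and $0\le x\le1$, such that
$$\Psi_i(\xi,0)=\xi,\qquad|\partial_\xi\Psi_i-1|\le\tfrac12,\qquad|\partial_x\Psi_i-\tau_i|\le\tfrac12\tau_i,\tag{6}$$
$$\Psi_i(t+s,1)=t+\tau_i+\Phi_{t,i}(s)\qquad(t\in\Gamma_N,\ 0\le s\le b).\tag{7}$$
In the applications, $\Psi_i(\xi,x)$ is the time at which the $i$-th characteristic entering at time $\xi$ reaches $x$.

Fix $\beta\in C_c^\infty(-1,1)$ with $\|\beta^{(k)}\|_{L^p}=1$. We prescribe the fundamental state of the incoming signal as
$$\mathfrak h^\varepsilon(\xi)=\sum_{t\in\Gamma_N}\sum_sh_t(s)\,\varepsilon^{-1/p}\beta^{(k)}\Big(\frac{\xi-t-s}{\varepsilon}\Big).$$
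For small $\varepsilon$, the signal itself is recovered by the partial integral operator
$$g^\varepsilon(\xi)=\int_0^\xi\frac{(\xi-\xi')^{k-1}}{(k-1)!}\,\mathfrak h^\varepsilon(\xi')\,d\xi'=\sum_{t,s}h_t(s)\,\varepsilon^{k-1/p}\beta\Big(\frac{\xi-t-s}{\varepsilon}\Big).$$
Define $v^\varepsilon$ by $v_i^\varepsilon(\Psi_i(\xi,x),x)=g_i^\varepsilon(\xi)$.

**Lemma 6.**

(i) *Let $\varepsilon$ be small. Within the time interval $[b,T+b]$, both boundary traces of $v^\varepsilon$ vanish outside the intervals $(t,t+b)$ with $t\in\Gamma\cap(0,T]$. On such an interval, $v^\varepsilon(\cdot,0)=K^tv^\varepsilon(\cdot,1)$.*

(ii) *As $\varepsilon\to0$, we have $\sup|v^\varepsilon|\to0$ and*
$$\limsup\|v^\varepsilon(b)\|_{\mathcal X}\le C,\qquad\liminf\|v^\varepsilon(T+b)\|_{\mathcal X}\ge cN^{-n}e^{\gamma N},$$
*with $c,C>0$ independent of $N$.*

*Proof.* (i) By (7) and Proposition 5(b), the map $\Psi_j(\cdot,1)$ is a translation near each centre $t+s$. It carries the bump at $t+s$ to an identical bump at $t+\tau_j+\Phi_{t,j}(s)$. The intervals $[t,t+b]$, for $t\in\Gamma_{N+\tau_+}$, are disjoint. The claim now follows from Proposition 5(a).

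(ii) The first assertion holds because $k>1/p$. At a fixed time, $v_i^\varepsilon=g_i^\varepsilon\circ\xi_i$, where the entry time $\xi_i(x)$ is smooth and independent of $\varepsilon$. By (6), $\tau_i/3\le-\xi_i'\le3\tau_i$.

All derivatives of $g^\varepsilon$ of order less than $k$ tend to $0$ in $L^p$. Hence so do those of $v^\varepsilon$, and
$$\partial_x^kv_i^\varepsilon=(\xi_i')^k\,\mathfrak h_i^\varepsilon\circ\xi_i+o(1)\quad\text{in }L^p.$$
For small $\varepsilon$ the bumps are disjoint, so $\|\mathfrak h^\varepsilon\|_{L^p(t,t+b)}=\|h_t\|_{\ell^p}$.

At time $b$, only the bumps belonging to $h_0$ have entered. At time $T+b$, all those belonging to $h_T$ have entered, and none of them has left, because $b<\tau_-/2$. Now use Proposition 5(c). ∎

## 5. Proof of Theorem 2

Here $\Gamma=\mathbb Z_{\ge0}$. Apply Proposition 5 with
$$b=\frac1{2n+1},\qquad K^t=K,\qquad l_t=3^{N-t},\qquad m=k+1.$$
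Define
$$W_i(t)=\sum_{j\ge0}3^{N-j}\delta_i(t-j),\qquad w_i=W_i'(t-\sigma_ix),\qquad \tilde w_i=W_i'(t-\sigma_i-(1-\sigma_i)x).$$
Since $W_i(t-1)=3W_i(t)$ for $t\ge b$, the functions $w,\tilde w$ satisfy their equations and boundary conditions for $t\ge b$. Take $\eta$ so small that their $\mathcal X$ norms are at most $N^{-n-2}$.

The function $I_i(t,x)=t-\tau_ix+W_i(t-\sigma_ix)$ satisfies
$$\partial_tI_i=1+w_i,\qquad\partial_xI_i=-(\tau_i+\sigma_iw_i).$$
So its level curves are the characteristics of $u_i$. Define $\Psi_i$ by $I_i(\Psi_i(\xi,x),x)=I_i(\xi,0)$. For small $\eta$, (6) holds.

To check (7), let $t\in\Gamma_N$, $s\in[0,b]$ and $t'=t+\tau_i+\Phi_{t,i}(s)$. Then $t'-\sigma_i\in\mathbb Z+[b,1]$, where $W_i$ vanishes. Therefore
$$I_i(t',1)=t+\Phi_{t,i}(s)=I_i(t+s,0),$$
which is (7).

By Lemma 6, for small $\varepsilon$, the triple $(v^\varepsilon/N,w,\tilde w)$ is an exact solution on $[b,T+b]$. After shifting time by $b$, it satisfies (3).

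It remains to find $K$ with $\rho_0(K)<1<\rho_2(K)$. Its existence follows from [2], but here is a short explicit example. Define real $6\times3$ matrices $P,Q$, with rows indexed by $(a,\pm)$ for $a\in\mathbb Z/3$, by
$$(Pz)_{a,\pm}=z_a/\sqrt2,\qquad(Qz)_{a,\pm}=(z_{a+1}\pm z_{a+2})/2.$$
Both are Euclidean isometries, and all their rows have the same length. Put $\hat K=QP^{\mathsf T}$, so that $\|\hat K\|_2=1$. For every positive diagonal $D$, the matrix $D\hat KD^{-1}$ maps $DP$ to $DQ$, and these have equal Frobenius norms. Hence $\rho_2(\hat K)=1$.

Suppose that $\rho_0(\hat K)=1$. Then some $Z\hat K$ has an eigenvector with an eigenvalue of modulus 1. Equality of norms forces this vector to be $Pz$ for some $0\ne z\in\mathbb C^3$. Comparing moduli of coordinates gives
$$|z_{a+1}\pm z_{a+2}|^2=2|z_a|^2\quad\text{for all $a$ and both signs}.$$
So the $z_a$ are three pairwise orthogonal vectors of equal nonzero length in the plane, which is impossible.

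Take $K=\mu\hat K$ with $\mu>1$ and $\mu\rho_0(\hat K)<1$. The full boundary matrix has $\rho_0=\max(\rho_0(K),3^{-1/2})<1$. On the other hand $\gamma_2>0$, so (3) gives Lyapunov instability in $H^2$. ∎

## 6. Proof of Theorem 1

For each integer $N>\tau_+$, we construct a pair $(q^N,H^N)$ supported in a shell $\{a_{N+1}<|u|<a_N\}\subset\mathbb R$. We then add these pairs. At stage $N$, a number $a_N\in(0,N^{-n-2}]$ is given; at the first stage it is arbitrary.

### Step 0: background solutions

Call the elements of the finite set
$$\mathcal N=\{t-t':t\in\Gamma_N,\ t'\in\Gamma\}\cap[-\tau_+,N]$$
*nodes*. This set contains $\Gamma_N$. If $t\ge0$ is a node, so is every $t-\tau_j$.

Let $t_-$ be the largest negative node. Fix a smooth function $\zeta$ equal to $0$ on $(-\infty,t_-/2]$ and to $1$ on $[t_-/4,\infty)$. Given $y^0\in C_c^\infty((-\infty,t_-/2);\mathbb R^n)$, consider
$$y=y^0+\zeta\,(Kz+H(z_1)),\qquad z_j\big(\xi+\tau_j+q_j(y_j(\xi))\big)=y_j(\xi).\tag{8}$$
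This determines $y$ by time steps of length $\tau_-/2$, as long as $|q_j|\le\tau_j/2$ and $\xi+q_j(y_j(\xi))$ has positive derivative. Put
$$\Psi_i(\xi,x)=\xi+x\big(\tau_i+q_i(y_i(\xi))\big),\qquad U_i(\Psi_i(\xi,x),x)=y_i(\xi).$$
Then $U$ is a smooth solution of (2) for $t\ge0$.

Each step in (8) uses only sums, products, compositions and inverses of diffeomorphisms. On compact intervals these operations are continuous in $C^m$ for every $m\ge1$. So $y$ and $U$ depend continuously in $C^m$ on the coefficients, over bounded time intervals.

Say that $y$ is *regular* at a node $t$ if, for every $i$,
$$y_i(t)\ne0,\qquad y_i'(t)\ne0,\qquad y_i(t)\ne y_i(t')\ \text{ for all nodes }t'<t.$$
Choose $y^0$ regular at the negative nodes, and multiply it by a small positive constant. By continuity at $(q,H)=0$, there is a positive $\eta_N\le\min(\eta_N^*,\tau_-/2)$ with the following property.

> $(\ast)$ If $\|(q,H)\|_{C^k[-a_N,a_N]}\le\eta_N$, then $y$ exists on $(-\infty,N+1]$ with all $|y_i|<a_N$, condition (6) holds, and $\|U(t)\|_{\mathcal X}\le a_N$ for $0\le t\le N+1$.

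We will arrange that
$$\|(q^N,H^N)\|_{C^{N+k}}\le2^{-N}\min_{N'\le N}\eta_{N'}.\tag{9}$$

### Step 1: make the background regular at every node

Take $q=0$. We claim that there is $H^N$, compactly supported in $(-a_N,a_N)\setminus\{0\}$ and arbitrarily small in $C^{N+k}$, such that:

* the solution $y$ of (8) is regular at all nodes;
* $H^N$ is affine near $y_1(t)$ for every node $t$.

Start with $H=0$. Treat the nonnegative nodes in increasing order, keeping the second property at all nodes throughout.

Suppose $y$ is regular at all nodes before $t$, and put $u_*=y_1(t-\tau_1)$. Choose a cutoff $\chi$ equal to 1 near $u_*$. Take its support inside $(-a_N,a_N)\setminus\{0\}$ and so small that it contains no value $y_1(t')$, $t'\in\mathcal N$, other than $u_*$. Add to $H$ the function
$$\chi(u)\big(\alpha_0+\alpha_1(u-u_*)\big),\qquad\alpha_0,\alpha_1\in\mathbb R^n.$$
At a node $0\le t'<t$, regularity gives $y_1(t'-\tau_1)\ne u_*$. By induction on $t'$, the germs of $y$ at all nodes before $t$ are unchanged.

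At $t$, the value $y(t)$ changes by $\alpha_0$. The derivative $y'(t)$ changes by $\alpha_1y_1'(t-\tau_1)$, and $y_1'(t-\tau_1)\ne0$. So arbitrarily small $\alpha_0,\alpha_1$ can make $y$ regular at $t$.

The new $H$ is affine on neighbourhoods of all the old values $y_1(t')$, and these neighbourhoods do not depend on $\alpha_0,\alpha_1$. For small $\alpha_0,\alpha_1$, the new values stay in them. This proves the claim.

Fix such an $H^N$, using at most half of the bound (9). Denote the resulting solution by $\hat y$.

### Step 2: write the delays as functions of the state

Choose an admissible $b<|t_-|/2$ so small that:

* the intervals $[t,t+b]$, for $t\in\mathcal N$, are disjoint;
* each $\hat y_i$ embeds their union $\Omega$ into $(-a_N,a_N)\setminus\{0\}$;
* $H^N$ is affine on a neighbourhood of each $\hat y_1([t,t+b])$.

For $t\in\Gamma_N$, let $K^t$ be the Jacobian of $z\mapsto Kz+H^N(z_1)$ at $z_1=\hat y_1(t-\tau_1)$. Then $\|K^t-K\|\le\eta_N^*$. Apply Proposition 5 with these matrices, $l_t=1$ and $m=N+k$. Put
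$$d_j(\xi)=\sum_{t\in\Gamma_N}\delta_j(\xi-t).$$

Let $\tilde y$ solve (8) with $H=H^N$ and with $q_j(y_j(\xi))$ replaced by the prescribed function $d_j(\xi)$. As the parameter $\eta$ of Proposition 5 tends to $0$, we have $\tilde y\to\hat y$ in $C^{N+k}$ up to time $N+1$. So for small $\eta$, the properties listed above also hold for $\tilde y$.

Define
$$q_i^N=d_i\circ(\tilde y_i|_\Omega)^{-1}\ \text{ on }\tilde y_i(\Omega),\qquad q_i^N=0\ \text{ elsewhere}.$$
This function is smooth, because $d_i$ vanishes near $\partial\Omega$. The inverses stay bounded in $C^{N+k}$, so $q^N\to0$ in $C^{N+k}$ as $\eta\to0$. Fix $\eta$ so that (9) holds.

Finally, choose a positive $a_{N+1}\le(N+1)^{-n-2}$ so small that the support of $H^N$ and all the sets $\tilde y_i(\Omega)$ lie in $\{a_{N+1}<|u|<a_N\}$. This completes stage $N$.

### Step 3: add the stages

Put $(q,H)=\sum_N(q^N,H^N)$. By (9), the series converges in every $C^m$, and $|q_i|\le\tau_-/2$. Each term vanishes near $0$, so the sum vanishes to infinite order there.

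Fix $N$. Let $y$ solve (8) with the data $y^0,\zeta$ of stage $N$ and the full coefficients $(q,H)$. Only stages $N'\ge N$ contribute on $[-a_N,a_N]$. So (9) shows that $(\ast)$ applies.

We claim that $y=\tilde y$ on $\Omega$. On the intervals at negative nodes, both equal $y^0$. Let $t\ge0$ be a node, and assume equality on all earlier intervals. Then $q_j(y_j(\xi))=d_j(\xi)$ on $[t-\tau_j,t-\tau_j+b]$. The map $\xi\mapsto\xi+\tau_j+d_j(\xi)$ sends this interval onto $[t,t+b]$. So the two problems have the same $z$ on $[t,t+b]$. There $z_1$ lies in the $N$-th shell, where $H=H^N$. This proves the claim.

In particular, (7) holds. Let $v^\varepsilon$ be as in Lemma 6, and put
$$u=U+v^\varepsilon/N.$$

By Proposition 5(b), $q_i$ is constant near each value $y_i(t+s)$ with $s\in\operatorname{supp}h_t$. As $\varepsilon\to0$, the support of $g^\varepsilon$ shrinks to these points $t+s$, and its amplitude tends to $0$. Hence, for small $\varepsilon$,
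$$q_i(u_i)=q_i(U_i)\quad\text{everywhere}.$$
Both $U_i$ and $v_i^\varepsilon$ are constant along the characteristics of $U_i$. So $u$ solves the differential equations in (2) exactly.

Consider a time interval $(t,t+b)$ with $t\in\Gamma\cap(0,T]$. For small $\varepsilon$, both $U_1(\cdot,1)$ and $u_1(\cdot,1)$ stay in a neighbourhood of $\hat y_1([t-\tau_1,t-\tau_1+b])$ on which $H$ is affine. Writing $G(z)=Kz+H(z_1)$, Lemma 6(i) gives
$$G(u(\cdot,1))=G(U(\cdot,1))+K^tv^\varepsilon(\cdot,1)/N=u(\cdot,0).$$
At all other times in $[b,T+b]$, both traces of $v^\varepsilon$ vanish. So the boundary condition holds throughout $[b,T+b]$.

By $(\ast)$ and Lemma 6(ii), for small $\varepsilon$ and with adjusted constants,
$$\|u(b)\|_{\mathcal X}\le N^{-n-2}+C/N,\qquad\|u(T+b)\|_{\mathcal X}\ge cN^{-n-1}e^{\gamma N}-N^{-n-2}.$$
Since $\gamma\ge0$, shifting time by $b$ gives (3) for all large $N$. ∎

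## 7. Peet's test is exact for the nonlinear problem

Applied to the linearization of (1), the test of [1] asks for a self-adjoint, coercive operator on $L^2$,
$$(\mathcal Pu)(x)=M_0(x)u(x)+\int_0^xM_1(x,y)u(y)\,dy+\int_x^1M_2(x,y)u(y)\,dy,$$
with polynomial $M_i$, and a number $\delta>0$, such that
$$-2\langle\Lambda u_x,\mathcal Pu\rangle\le-\delta\|u\|_{L^2}^2\quad\text{for all }u\in H^1\text{ with }u(0)=Ku(1).\tag{10}$$
In [1] it is assumed that $I-K$ is invertible, which is automatic if $\rho_2(K)<1$. Then $u=\mathcal Tu_x$ for a partial integral operator $\mathcal T$. With $\mathcal A=-\Lambda$, condition (10) reads
$$\mathcal A^*\mathcal P\mathcal T+\mathcal T^*\mathcal P\mathcal A\le-\delta\,\mathcal T^*\mathcal T.$$

**Proposition 7.** *Inequality (10) is feasible if and only if $\rho_2(K)<1$. Equivalently, it is feasible if and only if every system (1) with this linearization is exponentially stable in $H^2$.*

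*Proof.* If $\|DKD^{-1}\|_2^2\le1-\mu$ with $0<\mu<1$, take $M_0=(1-\mu x)\Lambda^{-1}D^2$ and $M_1=M_2=0$. Integration by parts gives (10).

Conversely, assume (10), and extend it to complex $u$ by taking real parts. Self-adjointness makes $M_0$ symmetric and $J(x)=M_1(x,x)-M_2(x,x)$ antisymmetric. The integral part of $\mathcal P$ is compact, so coercivity makes $M_0$ uniformly positive definite.

Integrate the integral part of (10) by parts. Along any uniformly bounded, weakly null sequence satisfying the boundary condition, the nonlocal terms tend to $0$. Thus
$$\limsup\Big(-2\operatorname{Re}\langle\Lambda u_x,M_0u\rangle+2\operatorname{Re}\langle\Lambda u,Ju\rangle+\delta\|u\|_{L^2}^2\Big)\le0.$$

Take $u=e^{\mathrm i\omega x}\varphi(x)$ with $\varphi\in C_c^\infty((0,1);\mathbb C^n)$, and let $\omega\to\pm\infty$. The coefficient of $\omega$ must vanish, so $M_0\Lambda$ is symmetric. The speeds are distinct, so $M_0$ is diagonal. Taking $\varphi$ along a single coordinate axis, and using $J_{ii}=0$, gives $\Lambda M_0'\le-\delta I$.

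Finally, take $u$ with fixed boundary values and with support shrinking to the endpoints. This gives
$$K^{\mathsf T}\Lambda M_0(0)K\le\Lambda M_0(1)\le\Lambda M_0(0)-\delta I.$$
Hence $D=(\Lambda M_0(0))^{1/2}$ satisfies $\|DKD^{-1}\|_2<1$. The second statement follows from the Corollary. ∎

## References

1. M. M. Peet, *A partial integral equation representation of coupled linear PDEs and scalable stability analysis using LMIs*, arXiv preprint (2018); Automatica 125 (2021).
2. J.-M. Coron, G. Bastin, B. d'Andréa-Novel, *Dissipative boundary conditions for one-dimensional nonlinear hyperbolic systems*, SIAM J. Control Optim. 47 (2008), 1460–1498. Our $\rho_2$ is called $\rho_1$ there.
3. J.-M. Coron, H.-M. Nguyen, *Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems*, SIAM J. Math. Anal. 47 (2015); arXiv:1403.1747.
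4. J. K. Hale, S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer, 1993, Theorem 6.1, p. 286.
5. T.-T. Li, *Global Classical Solutions for Quasilinear Hyperbolic Systems*, Masson/Wiley, 1994.
6. J.-M. Coron, G. Bastin, *Dissipative boundary conditions for one-dimensional quasi-linear hyperbolic systems: Lyapunov stability for the $C^1$-norm*, SIAM J. Control Optim. 53 (2015), 1464–1483.
7. G. Bastin, J.-M. Coron, A. Hayat, *Global boundary stabilization of 1d systems of scalar conservation laws*, arXiv:2604.05054 (2026).
8. A. Megretski, S. Treil, *Power distribution inequalities in optimization and robustness of uncertain systems*, J. Math. Systems Estim. Control 3 (1993).
9. J. S. Shamma, *Robust stability with time-varying structured uncertainty*, IEEE Trans. Automat. Control 39 (1994).
10. J. Feldman, *New K-automorphisms and a problem of Kakutani*, Israel J. Math. 24 (1976).
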